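# Complete periodicity of translation surfaces beyond genus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calta classified the completely periodic translation surfaces of genus two and showed that in H(2) they are exactly the Veech surfaces. We prove that a surface of genus at most four, or in a hyperelliptic component of any genus, is completely periodic in her sense if and only if its orbit closure has rank one. In particular, complete periodicity characterizes Veech surfaces in H(4), H(6) and every H^hyp(2g−2). We also show that Calta's equations are necessary for complete periodicity in every genus.

## 1. Introduction

Let X be a translation surface of genus g ≥ 2 with holomorphic one-form ω. A direction is *periodic* if X is a union of cylinders and saddle connections in that direction. We consider three properties, each implying the next.

- X satisfies the *topological dichotomy* if every saddle connection direction is periodic.
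- X is *completely periodic* (CP) if every direction containing a cylinder or a closed saddle connection is periodic. This is the definition in Calta's announcement [C1].
- X is *weakly completely periodic* (WCP) if every cylinder direction is periodic. Most later papers call this property complete periodicity.

The first two coincide in H(2g−2). Veech surfaces have all three [Ve].

### Previous results

Calta [C1, C2] characterized the CP surfaces of genus two by explicit equations and proved that in H(2) they are the Veech surfaces. McMullen [M1] found the same surfaces as eigenforms for real multiplication. They are the genus two surfaces whose GL₂⁺(ℝ)-orbit closure has rank one. In genus two the topological dichotomy implies the Veech property [M3].

In any genus, Wright [W2] proved that *all* surfaces in an orbit closure are WCP if and only if it has rank one. This does not decide which individual surfaces are CP or WCP. Indeed Lanneau and Nguyen [LN], who also treated the Prym loci, found WCP surfaces in H^hyp(4) that are not Veech. Their orbits are dense by [NW]. There are also non-Veech surfaces satisfying the topological dichotomy in H(4,1,1) [LN], and the full Veech dichotomy in genus five [SW2].

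Recently Gottlieb Fenves [GF], extending [LNW], proved that a WCP surface is Veech if, in addition, parallel cylinders always have commensurable moduli. We make no assumption on moduli.

### New results

**Theorem A.** *Suppose that X has genus at most four, or lies in H^hyp(2g−2) or H^hyp(g−1,g−1) for some g. Then X is completely periodic if and only if its orbit closure has rank one.*

**Corollary B.** *In H(4), H(6) and every H^hyp(2g−2), a surface is completely periodic if and only if it is Veech. In these spaces, in H(3,1), and in every H^hyp(g−1,g−1), a surface satisfies the topological dichotomy if and only if it is Veech.*

For the weak notion we prove the following.

**Theorem C.** *Let X be WCP, with orbit closure 𝓜.*

1. *In any genus, 𝓜 is not a non-hyperelliptic component of a stratum, and it is not of rank two with field of definition ℚ.*
2. *If g ≤ 4, then 𝓜 has rank one or equals H^hyp(4), H^hyp(2,2), H^hyp(6) or H^hyp(3,3).*

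Thus WCP already implies Veech in H^odd(4), H^odd(6) and H^even(6). The exception H^hyp(4) is necessary by [LN].

Write x = [Re ω] and y = [Im ω] in H¹(X,ℝ), and let ⟨ , ⟩ be the cup product. For a class u, let u^σ be the class obtained by applying a field embedding σ to its periods.

**Theorem D.** *Let X be WCP, of any genus. Normalize X by GL₂⁺(ℝ) so that (1,0) and (0,1) are absolute periods. Then the coordinates of the absolute periods generate a number field K of degree at most g, and every embedding σ: K → ℂ other than the inclusion satisfies*

$$\langle x,x^\sigma\rangle=\langle x,y^\sigma\rangle=\langle y,x^\sigma\rangle=\langle y,y^\sigma\rangle=0. \tag{E}$$

*In particular X has Calta's Property X: the Sah–Arnoux–Fathi invariant vanishes in the direction of every nonzero absolute period. Each stratum H(2g−2) contains only countably many orbits of WCP surfaces.*

For a two-cylinder surface in H(2), the equation ⟨x,y^σ⟩ = 0 is Calta's $w_1\bar h_1+w_2\bar h_2=0$, and ⟨x,x^σ⟩ = 0 is her twist equation. The announcement [C1] states that CP implies Property X, without proof and without restricting the genus. The published paper [C2] treats genus two. Related results under additional hypotheses are in [CS] and [LN].

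We do not list the rank one orbit closures in genus three and four, and we do not settle Theorem A in the remaining strata.

### Method

Periodicity of a direction is not a closed condition, so it does not pass from an orbit to its closure. It does, however, impose polynomial conditions on the periods and their Galois conjugates, as in Calta's equations and McMullen's flux [M2]. We show that the returns of a single orbit to a small open set are Zariski dense in the monodromy group, so these conditions become identities. We then contradict the identities using genus one subsurfaces.

Zariski density of Veech groups plays a similar role in [LNW]. Splittings with irrational tori obstruct complete periodicity of the Arnoux–Yoccoz surface in [HLM]. Our surgeries come from [KZ, EMZ]. Theorems A and C(2) also use classifications of orbit closures, stated where they are needed.

## 2. Background

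Let 𝒪 be the GL₂⁺(ℝ)-orbit of X and 𝓜 its closure. We use the following facts.

**(F1)** [EM, EMM] 𝓜 is an immersed suborbifold, locally defined by real linear equations in period coordinates. Every closed invariant subset of a stratum is a finite union of such suborbifolds.

As usual we pass to a finite manifold cover of the stratum and delete the self-crossing locus of 𝓜, which is disjoint from 𝒪. If an auxiliary surface lies on that locus, we work on a branch through it. All properties we need of such surfaces are open.

Put H = H¹(X,ℂ), and let V ⊂ H be the image of the tangent space of 𝓜. It contains the symplectic plane S = span(x,y). We regard homology classes as linear functionals on H.

**(F2)** [AEM, W1] V is symplectic. Its dimension is 2r, where r is the *rank* of 𝓜. The field of definition k of 𝓜 is a number field, and V is defined over k. The conjugates of V under the distinct embeddings of k are in direct sum. In particular r[k:ℚ] ≤ g.

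Let Γ be the monodromy group of 𝓜 on H¹(X,ℤ), and let G be its Zariski closure in GL(H).

**(F3)** [Fi, Corollary 1.3] G acts on V, and on each conjugate of V, as the full symplectic group.

We need a standard consequence.

**Lemma 1.** *If σ ∈ Aut(ℂ) is nontrivial on k, then G maps onto Sp(V) × Sp(V^σ).*

*Proof.* Otherwise, by (F3) and Goursat's lemma, the Lie algebra of the image is the graph of an isomorphism 𝔰𝔭(V) → 𝔰𝔭(V^σ). All automorphisms of a complex symplectic Lie algebra are inner. Hence the elements of a finite index subgroup of Γ have the same eigenvalues on V and on V^σ.

But 𝓜 contains closed orbits of the Teichmüller flow. The monodromy of such an orbit, and each of its positive powers, has a leading eigenvalue that is simple on H, with eigenvector in V (see [W1]). Since V ∩ V^σ = 0, this is a contradiction. ∎

## 3. The returns of one orbit are Zariski dense

Let U ⊂ 𝓜 be a contractible open set containing X. Identify the homology and cohomology of all surfaces in U by parallel transport. If h ∈ GL₂⁺(ℝ) and hX ∈ U, the affine map X → hX induces an isomorphism

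$$A_h: H=H^1(X)\longrightarrow H^1(hX)=H.$$

It belongs to Γ, because GL₂⁺(ℝ) is connected.

**Lemma 2.** *The set {A_h : hX ∈ U} is Zariski dense in G.*

*Proof.* For nonempty open U′ ⊂ U, let Z(U′) ⊂ G be the Zariski closure of {A_h : hX ∈ U′}. It is nonempty because 𝒪 is dense. By the Noetherian property we can choose U₀ with Z = Z(U₀) minimal. Then Z(U′) = Z for every nonempty open U′ ⊂ U₀.

Let W be the union of the translates aU₀, for a ∈ GL₂⁺(ℝ). Over aU₀, the affine maps give a flat trivialization

$$\tau_a:H^1(Y)\to H^1(a^{-1}Y)=H.$$

On a component N of aU₀ ∩ bU₀, the transition map B = τ_b τ_a⁻¹ is constant. Whenever hX ∈ N we have $BA_{a^{-1}h}=A_{b^{-1}h}$. Therefore B·Z(a⁻¹N) = Z(b⁻¹N), that is, BZ = Z. The monodromy of a loop in W based in U₀ is a product of transition maps, so it also preserves Z under left multiplication.

The set W is open, nonempty and invariant. By (F1), its complement in 𝓜 is a finite union of immersed submanifolds of real codimension at least two. So π₁(W) → π₁(𝓜) is onto, and ΓZ = Z. As Z is a nonempty Zariski closed subset of G, it equals G. ∎

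For a linear functional λ on H and u, v ∈ H, put

$$\rho_\lambda(u,v)=\lambda(u)v-\lambda(v)u.$$

If u and v span a plane on which λ is nonzero, this vector spans the kernel of λ in that plane.

Fix γ ∈ H₁(X,ℚ). For Y ∈ U, with period classes x_Y and y_Y, put ρ_Y = ρ_γ(x_Y,y_Y). This is the class of a constant one-form vanishing on the holonomy vector hol_Y(γ). If hol_Y(γ) ≠ 0 and its direction is periodic, with core curves δ_i, then there are real numbers c_i such that

$$\rho_Y(\eta)=\sum_i c_i\,(\delta_i\cdot\eta)\qquad\text{for all }\eta\in H_1(Y). \tag{1}$$

Up to a common factor, the c_i are the heights of the cylinders.

**Corollary 3.** *Let Φ be a bilinear form on H and σ ∈ Aut(ℂ). If Φ(ρ_Y, ρ_Y^σ) = 0 for all Y ∈ U ∩ 𝒪, then*

$$\Phi\big(\rho_\gamma(Ax,Ay),\ \rho_\gamma(Ax^\sigma,Ay^\sigma)\big)=0\qquad\text{for all }A\in G.$$

*Proof.* If Y = hX, then ρ_Y = det(h) ρ_γ(A_h x, A_h y). Since A_h and γ are rational, also ρ_Y^σ = σ(det h) ρ_γ(A_h x^σ, A_h y^σ). So the displayed polynomial in A vanishes at every A_h. Apply Lemma 2. ∎

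## 4. Calta's equations in every genus

*Proof of Theorem D.* Let γ be the core class of a cylinder on X. Choose U small enough that this cylinder persists. Let K be the field generated by the coordinates of the absolute periods, and let σ ∈ Aut(ℂ) be nontrivial on K.

For Y ∈ U ∩ 𝒪, the direction of γ is periodic. By (1), both ρ_Y and ρ_Y^σ lie in the span of the Poincaré duals of disjoint curves, so ⟨ρ_Y, ρ_Y^σ⟩ = 0. Since G preserves the cup product, Corollary 3 gives

$$\langle\rho_\lambda(x,y),\ \rho_\lambda(x^\sigma,y^\sigma)\rangle=0 \tag{2}$$

for every λ = γ∘A with A ∈ G.

The class γ is rational and nonzero on V, so it is nonzero on V^σ. By (F3) and Lemma 1, the restrictions of the functionals γ∘A are dense in the dual of V + V^σ. Hence (2) holds for every λ ∈ H₁(X,ℂ).

Define a bilinear form on ℂ² by

$$B(v,v')=\langle v_1y-v_2x,\ v_1'y^\sigma-v_2'x^\sigma\rangle .$$

Choose integral classes e₁, e₂, δ with holonomies (1,0), (0,1), (s₁,s₂), where w = (σs₁ − s₁, σs₂ − s₂) is nonzero. Taking λ = v₁e₁ + v₂e₂ + t(δ − s₁e₁ − s₂e₂) in (2) gives

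$$B(v,v+tw)=0\qquad\text{for all }v\in\mathbb C^2,\ t\in\mathbb C.$$

Thus B is alternating and has w in its kernel. So B = 0, which is (E). Equivalently, S ⊥ S^σ.

If σ, τ ∈ Aut(ℂ) differ on K, apply this to σ⁻¹τ and conjugate by σ. We get S^σ ⊥ S^τ. These planes are symplectic, so automorphisms of ℂ have at most g distinct restrictions to K. Since K is finitely generated, each of its embeddings extends to an automorphism of ℂ. Hence K is a number field of degree at most g.

Let (s,t) ∈ K² and ρ = sy − tx. By (E), ⟨ρ^σ,ρ^τ⟩ = 0 for all σ and τ. For a symplectic homology basis a_i, b_i, this says that Σρ(a_i) ∧ ρ(b_i) vanishes in K ∧_ℚ K. This is Property X.

Finally, absolute periods are local coordinates on H(2g−2), so only countably many of its surfaces have algebraic periods. ∎

The next lemma uses the discreteness of integral endomorphisms, as in [M1].

**Lemma 4.** *If X is WCP, k = ℚ and r ≥ 2, then K ≠ ℚ and r ≥ 3.*

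*Proof.* The conjugates of S are pairwise orthogonal symplectic planes in V, so [K:ℚ] ≤ r. If the lemma fails, then either K = ℚ, or K = ℚ(√d) is quadratic and V = S ⊕ S^σ.

For Y ∈ U, let π_Y be the symplectic projection of V onto span(x_Y,y_Y). Put E_Y = π_Y in the first case and E_Y = √d(2π_Y − 1) in the second. In both cases E_X is Galois invariant, hence rational.

For Y = hX ∈ U we have E_Y = A_h E_X A_h⁻¹. In a basis of the lattice V ∩ H¹(X,ℤ), these matrices have a common denominator. Since E_Y is continuous in Y and 𝒪 is dense, E_Y is constant on U. So [ω_Y] ∈ S for all Y ∈ U. These classes fill an open subset of V, which contradicts r ≥ 2. ∎

## 5. An obstruction from genus one subsurfaces

**Proposition 5.** *Let X be WCP with r ≥ 2, and let U be as in §3. Suppose α, β, γ ∈ H₁(X,ℚ) are linearly independent on V. Then, for some Y ∈ U ∩ 𝒪, the numbers ρ_Y(α) and ρ_Y(β) are linearly independent over ℚ.*

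*Proof.* Suppose not. Put Φ(u,u′) = α(u)β(u′) − β(u)α(u′). A rational relation between ρ_Y(α) and ρ_Y(β) is preserved by every σ ∈ Aut(ℂ). So Φ(ρ_Y,ρ_Y^σ) = 0 on U ∩ 𝒪.

To contradict Corollary 3, it suffices to find σ and A ∈ G with the following property:

(∗) γ is nonzero on AS and on AS^σ, and its kernels in these planes are spanned by vectors u and u′ with Φ(u,u′) ≠ 0.

*Case k ≠ ℚ.* Choose σ nontrivial on k. The classes α, β, γ are rational, so they are also independent on V^σ. Choose u ∈ V and u′ ∈ V^σ on which (α,β,γ) takes the values (1,0,0) and (0,1,0). Generic planes through u in V and through u′ in V^σ are symplectic and not contained in ker γ. By Lemma 1, they equal AS and AS^σ for some A ∈ G. This gives (∗).

*Case k = ℚ.* By Lemma 4, r ≥ 3 and we can choose σ nontrivial on K. By Theorem D, S and S^σ are orthogonal symplectic planes in V. By (F3) and Witt's theorem, every ordered pair of orthogonal symplectic planes in V has the form (AS, AS^σ).

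Write γ|_V = ⟨c,·⟩ with c ∈ V, and put V₀ = V ∩ ker γ. The functionals α and β are independent on V₀, and the cup product on V₀ has rank 2r − 2 ≥ 4. So a generic u ∈ V₀ satisfies

$$(\alpha(u),\beta(u))\ne0,\qquad \langle u,\cdot\rangle|_{V_0}\notin\operatorname{span}(\alpha|_{V_0},\beta|_{V_0}).$$

Then Φ(u,·) does not vanish identically on V₀ ∩ u^⊥, a space of dimension 2r − 2. Choose u′ in this space, outside span(c,u), with Φ(u,u′) ≠ 0.

The vectors e₁ = u, e₂ = u′ and e₃ = c − u − u′ are independent and pairwise orthogonal. Complete them to a symplectic basis e_i, f_i of V. Then γ(f₁) = γ(f₂) = 1, so the planes span(e₁,f₁) and span(e₂,f₂) give (∗). ∎

A *handle* on a surface Y is a genus one component T of the complement of two homologous closed saddle connections. Let γ be their common class, and choose α, β ∈ H₁(T,ℤ) with α·β = 1. The classes α, β, γ are independent in H₁(Y), since γ is nonzero and orthogonal to the other two.

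Call the handle *cylindrical* if γ is also the core class of a cylinder. If Y ∈ 𝓜, call the handle *independent* if α, β, γ are linearly independent on V. Handles and both of these properties persist under small deformations.

**Lemma 6.** *If the direction of γ is periodic on Y, then ρ_Y(α) and ρ_Y(β) are linearly dependent over ℚ.*

*Proof.* The boundary of T is parallel to hol_Y(γ). So each cylinder in this direction lies in T or is disjoint from T. When η = α or β, only the cylinders in T contribute to (1).

The intersection form on H₁(T) has rank two, and the core curves δ_i ⊂ T are disjoint. Hence the integer vectors (δ_i·α, δ_i·β) lie on one rational line. By (1), so does (ρ_Y(α), ρ_Y(β)). ∎

**Corollary 7.** *If X is WCP and r ≥ 2, then no surface in 𝓜 has an independent cylindrical handle.*

*Proof.* Such a handle would persist on a contractible open set U. Replace X by a point of U ∩ 𝒪. The direction of γ is periodic on every Y ∈ U ∩ 𝒪, so Lemma 6 contradicts Proposition 5. ∎

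## 6. Finding handles

Define a block D_n as follows. Divide the left and right sides of a unit square into n equal segments, and glue them by translations in reverse order. Leave the top and bottom edges free. The following properties can be read from the gluing.

- D_n has two vertices, each of angle nπ. If n is odd, each free edge is a closed loop.
- D₁ is a cylinder, D₂ is a torus cut along a slit, and D₃ has genus one.
- Rotation by π is an involution J exchanging the free edges. The quotient D_n/J is a disc with n + 1 simple poles. Its boundary has one vertex, of angle nπ.

We also use results of Lindsey [Li], recalled in [A1, §3]. On a surface in a hyperelliptic component, the hyperelliptic involution J preserves every cylinder. If the surface is horizontally periodic, form a graph with a vertex for each horizontal cylinder and an edge for each pair {s, Js} of distinct horizontal saddle connections. This graph is a tree.

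### 6.1. Non-hyperelliptic components

**Proposition 8.** *Every non-hyperelliptic component of a stratum of genus g ≥ 3 contains a surface with an independent cylindrical handle.*

*Proof.* Here V = H, so independence is automatic.

The principal stratum is connected. Take a surface in the principal stratum of genus g − 1, cut it along the core of a cylinder, and insert a scaled and rotated copy of D₃. This adds two simple zeros and a cylindrical handle.

Now consider H(m₁,…,m_n) with m₁ ≥ 2. Take any component of H(m₁−2, m₂,…,m_n), and let P be the point of order m₁ − 2. It is a marked point if m₁ = 2. We claim that this component contains a surface Y′ with a cylinder C whose top boundary is a single closed saddle connection s at P.

If P is a marked point, place it inside any cylinder. Otherwise, choose the imaginary parts of the absolute periods to be rational, and those of paths from P to the other zeros to be irrational. The surface is then horizontally periodic, and some cylinder has P as the only zero on its top boundary. Perturb slightly so that parallel saddle connections have proportional relative homology classes. The cylinder persists. Its top boundary consists of closed saddle connections at P whose classes are positive multiples of the core class and sum to it. The core class is primitive, so there is only one. This proves the claim.

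Cut Y′ along s and insert a flat torus T, slit along a segment with the same holonomy as s. Choose T so that the direction of the slit is irrational on it. The angle at P increases by 4π. The resulting surface Y lies in H(m₁,…,m_n), and T is a cylindrical handle.

Suppose Y were in a hyperelliptic component. The subsurfaces T and JT are minimal components of the flow parallel to s. They meet because α·Jβ = −1, so T = JT. Since J exchanges the two boundaries of C, both would be glued to T. Then Y would be the closure of C ∪ T, which has genus two. So Y lies in a non-hyperelliptic component.

By [KZ], this component is unique unless g ≥ 4 and all m_i are even. In that case there are two, distinguished by spin parity, and both parities are available for Y′. It remains to show that Y and Y′ have the same parity.

The parity is Σq(a_i)q(b_i) mod 2, where a_i, b_i is a symplectic basis of simple curves and q is the winding number plus one. On Y′, take a₁ to be the core of C, let b₁ cross s once, and keep the other curves away from s. Then q(a₁) = 1. On Y, extend b₁ through T by going around one end of the slit. This changes q(b₁) by one. Complete the basis with curves α, β in T avoiding the slit, for which q(α) = q(β) = 1. The two changes in the parity cancel. ∎

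### 6.2. Double covers of quadratic differentials

**Proposition 9.** *Let 𝓜 be the locus of holonomy double covers of a stratum of quadratic differentials, with g ≤ 4 and r ≥ 3. If 𝓜 is not a hyperelliptic component, it contains a surface with an independent cylindrical handle.*

*Proof.* Let J be the covering involution and g₀ the genus of the quotient. Then V is the (−1)-eigenspace of J and r = g − g₀. So either g₀ = 0, or g₀ = 1 and g = 4. Let d₁ ≤ … ≤ d_n be the orders of the zeros of the quadratic differential. Counting zeros on the cover gives

$$\sum_i\lceil d_i/2\rceil=g-1\le 3. \tag{3}$$

Strata of quadratic differentials in genus zero and one are connected [La]. The number of poles is determined by g₀ and the d_i. It therefore suffices to construct one example with these data.

In each example the handle will be a J-invariant copy of D₂ or D₃. Then J acts by −1 on α, β and γ, so the handle is independent.

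*Suppose n ≥ 2.* By (3), d₁ is 1 or 2. There is a ribbon graph of genus g₀ with one face, whose vertices other than leaves have valences d₂ + 2, …, d_n + 2:

- If g₀ = 0, take a tree.
- If g₀ = 1 and n = 2, then d₂ ≥ 3. Add leaves to the one-face figure-eight graph on a torus.
- If g₀ = 1 and n = 3, add leaves as needed to the one-face theta graph on a torus.

Give the face length one and glue one end of a flat cylinder to it. Glue the other end to the disc $D_{d_1+1}/J$. The vertex of the disc becomes a point of angle (d₁ + 2)π, so the result lies in the required stratum. In its holonomy double cover, $D_{d_1+1}$ is an invariant handle. Each of its two edges is a boundary loop of a lift of the cylinder, so the handle is cylindrical.

*Suppose n = 1.* If g₀ = 0, then 𝓜 is a hyperelliptic component. Otherwise d = d₁ is 5 or 6. Stack the blocks $D_{d-3}, D_2, D_1, D_2$ cyclically. All their free edges become closed saddle connections homologous to the core of D₁.

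Rotation by π preserves the first and third blocks and exchanges the other two. The quotient has d poles and one zero, of angle (d−3)π + 4π + π = (d+2)π. It therefore has genus one and lies in the required stratum. The first block is an invariant cylindrical handle. ∎

### 6.3. The (1,1,1,7)-locus

Eskin, McMullen, Mukamel and Wright [EMMW] constructed a rank two orbit closure in H(6) with quadratic field of definition, called the (1,1,1,7)-locus. By construction it contains the cyclic forms of type (1,1,1,7). These are the degree five holonomy covers of flat spheres with cone angles 2π/5, 2π/5, 2π/5 and 14π/5.

**Proposition 10.** *The (1,1,1,7)-locus contains a surface with an independent cylindrical handle.*

*Proof.* We use the well-known Thurston–Veech surface of the Dynkin diagram E₈. Let c be the trivalent vertex and a its neighboring leaf. Let b, b′ form the arm of length two, with b′ a leaf. Color the tree alternately "vertical" and "horizontal", with c vertical.

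The adjacency matrix has a positive eigenvector v with eigenvalue μ = 2cos(π/30). Normalize it so that

$$v_{b'}=1,\qquad v_b=\mu,\qquad v_c=\mu^2-1.$$

For each edge ij, with i horizontal, take a rectangle R_ij of width v_j and height v_i. Glue the rectangles with a given i cyclically into a horizontal cylinder, and those with a given j into a vertical cylinder. Call the result Y.

There are seven rectangles, so Y has 9 − 2g vertices. The 4 × 4 intersection matrix of horizontal and vertical cores is invertible, so g ≥ 4. Hence Y ∈ H(6).

*Y lies in the locus.* Every cylinder has circumference μ times its height. So Y has affine multitwists with derivatives $\left(\begin{smallmatrix}1&\mu\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-\mu&1\end{smallmatrix}\right)$. Their product has trace 2 − μ² = 2cos(14π/15). Thus some surface in the orbit of Y has a holomorphic automorphism φ multiplying ω by a primitive fifteenth root of unity.

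The translation automorphism φ¹⁵ fixes the zero, whose angle is 14π, so its order divides 7. Hence ψ = φ²¹ has order five and multiplies ω by a primitive fifth root of unity. If ψ has f fixed points and quotient genus g₀, Riemann–Hurwitz gives

$$6=5(2g_0-2)+4f.$$

So g₀ = 0 and f = 4. The fixed points are the zero and three regular points. This surface is therefore a cyclic form of type (1,1,1,7).

*The handle.* The top and bottom edges of R_bc are closed saddle connections bounding the slit torus T = R_bc ∪ R_bb′. One of them is a boundary of the horizontal cylinder R_ac. So T is a cylindrical handle. Take α and β to be the cores of the cylinders b and b′. Then

$$\operatorname{hol}\alpha=(\mu^2,0),\qquad\operatorname{hol}\beta=(0,\mu),\qquad\operatorname{hol}\gamma=(\mu^2-1,0).$$

If α, β, γ were dependent on V, they would satisfy a relation with coefficients in k. Evaluating on y_Y shows that β does not occur in it. Evaluating on x_Y then gives μ² ∈ k. But μ² = 2 + 2cos(π/15) has degree four, and k is quadratic. ∎

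### 6.4. Hyperelliptic components

Here we use closed saddle connections that need not be parallel to a cylinder.

**Proposition 11.** *A CP surface in a hyperelliptic component has orbit closure of rank one.*

*Proof.* Suppose r ≥ 2. By Apisa [A1, Main Theorem 2], 𝓜 is a locus of translation covers, branched only over zeros, of surfaces in 𝓗′ = H^hyp(2r−2) or H^hyp(r−1,r−1). Moreover dim 𝓜 = dim 𝓗′. Thus 𝓜 is a full component of the locus of such covers, and every surface of 𝓗′ occurs as a quotient. The space V is the pullback of the cohomology of the quotient.

Put N = 2r − 1 in the first case and N = 2r in the second. Let Y₀ ∈ 𝓗′ consist of one horizontal cylinder, with N unit saddle connections on top glued in reverse order to the bottom. Choose a cover f: X₀ → Y₀ with X₀ ∈ 𝓜.

The surface X₀ is horizontally periodic. Take a cylinder C of valence at most one in its Lindsey tree. Its top boundary has at least N saddle connections, all of unit length, and at most one is not J-invariant. So it contains a segment I made of m = 2r − 3 consecutive invariant saddle connections. These appear in reverse order on the segment JI in the bottom of C.

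A parallelogram in C with sides I and JI therefore gives an affine copy of D_m. Since m is odd, its two other sides are closed saddle connections on X₀. Since m < N, the map f embeds its interior in the cylinder of Y₀. The rest of Y₀ is an affine copy of $D_{N-m}$, and N − m is 2 or 3. So it is a handle, bounded by the images of those two saddle connections.

Let α, β, γ ∈ H₁(X₀) be the transfers under f of the three classes of this handle. They are independent on V = f*H¹(Y₀). Their holonomies are deg f times those of the original classes.

The configuration persists on a contractible open set U ⊂ 𝓜, which we may assume contains X. On each surface of U ∩ 𝒪, the direction of γ contains a closed saddle connection, so it is periodic. It is then periodic on the quotient as well. Lemma 6, applied to the quotient, contradicts Proposition 5. ∎

## 7. Proofs of the main results

*Proof of Theorem C.* Part 1 follows from Lemma 4, Corollary 7 and Proposition 8.

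For part 2, let g ≤ 4 and r ≥ 2. If r = 2, then k ≠ ℚ by Lemma 4, so (F2) forces g = 4 and [k:ℚ] = 2. Apisa and Aulicino [AA] classified the orbit closures with [k:ℚ] = 2 and 2r = g. The only one in genus greater than two is the (1,1,1,7)-locus. It is excluded by Proposition 10 and Corollary 7.

If r ≥ 3, then r ≥ g/2 + 1. Apisa and Wright [AW, Theorem 1.1] proved that such an orbit closure is a component of a stratum, or the locus of all holonomy double covers of a stratum of quadratic differentials. Propositions 8 and 9 and Corollary 7 leave only the hyperelliptic components of genus three and four. ∎

*Proof of Theorem A.* If X is CP, then r = 1 by Theorem C and Proposition 11.

The converse holds in every genus and is essentially Wright's. Suppose r = 1. By [W2, Theorem 1.5], X is WCP. So it suffices to show that if X has a horizontal closed saddle connection s, then it has a horizontal cylinder.

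By [SW1], some sequence X_n in the horocycle orbit of X converges to a horizontally periodic surface Y. The length of s is the same on every X_n. After passing to a subsequence, we may assume that the X_n lie on one branch of 𝓜 through Y, and that s represents a fixed class γ ∈ H₁(Y,ℤ).

In rank one, the span of the real and imaginary period classes equals V and is locally constant. So there are h_n ∈ GL₂(ℝ) with $\operatorname{hol}_{X_n}=h_n\circ\operatorname{hol}_Y$ on absolute homology. Each h_n fixes the nonzero horizontal vector hol_Y(γ). A horizontal cylinder of Y persists on X_n for large n, and is therefore horizontal there. Hence X has a horizontal cylinder. ∎

*Proof of Corollary B.* Veech surfaces satisfy the topological dichotomy, so they are CP.

Conversely, a rank one orbit closure in H(2g−2) has complex dimension two, so it is a closed orbit. By Smillie's theorem (see [SW3]), its surfaces are Veech. Together with Theorem A, this proves the assertions for H(4), H(6) and H^hyp(2g−2).

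Now let X in H(3,1) or H^hyp(g−1,g−1) satisfy the topological dichotomy. By Theorem A, r = 1.

Suppose k = ℚ. We can normalize so that all absolute periods lie in ℚ². Every saddle connection is parallel to a cylinder, so its direction is rational. If the three sides of a triangle have rational directions and one lies in λℚ², then all three do. So all edges of a triangulation by saddle connections lie in λℚ² for a single real λ. The absolute periods force λ ∈ ℚ. Thus X is square-tiled up to scale, and hence Veech [GJ].

Suppose k ≠ ℚ. Every such orbit closure in H(3,1) is a closed orbit [Yg, Theorem B]. In H^hyp(g−1,g−1) we argue by induction on g, starting from genus two [M3].

For g > 2, every orbit in a hyperelliptic component is closed, dense, or contained in a locus of branched covers [A2, Theorem 1.1]. Since r = 1, the orbit of X is not dense. So we may assume that X covers a surface Y of smaller genus. This genus is at least two because k ≠ ℚ.

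The hyperelliptic involution descends to Y, and preimages of zeros are zeros. Since the involution exchanges the two zeros of X, both map to zeros of Y. Hence Y lies in a hyperelliptic component and the cover is branched only over zeros. Saddle connections of Y lift to saddle connections of X, so Y satisfies the topological dichotomy. By induction, or by the case H^hyp(2g−2), Y is Veech. Therefore X is Veech [GJ]. ∎
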